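\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\pt}{\mathrm{pt}}

\begin{document}

\title{Mirror symmetry for Calabi-Yau threefolds with flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Calabi-Yau threefold twisted by a non-zero class of type $(2,1)+(1,2)$ is a generalized Calabi-Yau manifold, and its twisted cohomology carries a variation of Hodge structure. Baraglia conjectured that such variations come from the quantum cohomology of a mirror. We prove this for the Batyrev mirrors of a class of toric hypersurfaces, including those in products of two or more projective spaces, and for every rational flux compatible with the large complex structure limit. The mirrors are compact simply connected symplectic $6$-manifolds, obtained by regluing a Calabi-Yau threefold along K3 surfaces. We determine their Gromov-Witten invariants in all genera.
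\end{abstract}

\maketitle

\section{Introduction}

Generalized complex geometry, due to Hitchin \cite{hit} and Gualtieri \cite{gual}, treats complex and symplectic structures as two instances of one notion, and allows a twist by a closed $3$-form $H$, the flux. Baraglia \cite{bar} showed that in a family of generalized complex manifolds satisfying the $\partial\db$-lemma, the $H$-twisted cohomology forms a variation of Hodge structure. For generalized Calabi-Yau manifolds he related this variation to the topological field theory of Kapustin and Li \cite{kl}. He then proposed, as a speculative conjecture, that it should correspond to the quantum cohomology of a mirror generalized Calabi-Yau manifold. For a complex manifold with $H=0$ this is the subject of the classical mirror theorems \cite{giv,iri}. In this paper we prove a mirror theorem in which $H$ is non-zero in real cohomology.\\

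Let $X$ and $Y$ be a mirror pair of Calabi-Yau threefolds. The moduli of $Y$ then have flat coordinates $t\in H^2(X,\C)$, and $H^3(Y,\Q)$ is identified with the even cohomology of $X$. A non-zero class $\beta\in H_2(X,\Q)$ and a number $m\in\Q$ thus give a flux $[H]\in H^3(Y,\Q)$. The pair $(Y,H)$ is generalized Calabi-Yau along the hyperplane $t\cdot\beta=m$. Its twisted cohomology is smaller than the cohomology of $Y$, so a mirror must have different topology from $X$.

Suppose that $X$ degenerates along K3 surfaces, that $\beta$ is carried by these surfaces, and that $\beta$ has zero area. We construct a compact simply connected symplectic manifold $X_\beta$ with
\begin{equation*}
c_1(X_\beta)=0,\qquad b_2(X_\beta)=b_2(X)-1,\qquad b_3(X_\beta)=b_3(X)-2,
\end{equation*}
and prove that it is mirror to $(Y,H)$. That is, there is an isomorphism of rational variations of Hodge structure
\begin{equation}\label{main}
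\big(H^{odd}(Y,H),\ \text{Gauss-Manin connection}\big)\simeq\big(H^{ev}(X_\beta),\ \text{quantum connection}\big),
\end{equation}
and the Lie algebroid cohomology ring of $(Y,H)$ is the quantum cohomology ring of $X_\beta$. For a class of toric hypersurfaces $X$ all the hypotheses hold, and we obtain (\ref{main}) for every rational flux compatible with the large complex structure limit (Theorem \ref{toric}).\\

Mirrors for these fluxes were predicted by Gurrieri, Louis, Micu and Waldram \cite{glmw}. The closest earlier work is that of Tomasiello \cite{tom}, who constructed topological candidates by changing the Chern class of a torus fibration and found that the flux reappears as torsion in cohomology. Related twists of K3 fibrations appear in \cite{cls}. Mirror symmetry for generalized complex structures has been established for torus bundles without singular fibers \cite{bb,cg}, where curve counts play no role. We know of no earlier proof of (\ref{main}) with both a non-torsion flux and non-trivial quantum corrections. Regluing has been used before to produce symplectic $6$-manifolds with $c_1=0$, along $4$-tori \cite{bk,akh}, and to produce non-K\"ahler complex Calabi-Yau threefolds, along K3 surfaces \cite{hs}.\\

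Section \ref{bmodel} treats the complex side. We show that $(Y,H)$ satisfies the $\partial\db$-lemma and that its variation of Hodge structure is the reduction $[H]^\perp/[H]$ of the usual one.\\

Section \ref{sums} contains the main construction. We cut $X$ along two circle bundles over a K3 surface and reglue by symplectomorphisms which act on the K3 lattice as Eichler transvections. This makes $\beta$ a torsion class. Theorem \ref{gw} shows that the Gromov-Witten invariants are nevertheless unchanged in every genus. The reason is that the relative invariants of the pieces are fixed by a large orthogonal group, and conjugation in this group contracts the transvections to the identity. Here we rely on the symplectic sum formula \cite{lr,ip}, recalled in Section \ref{gwsec}. The use of monodromy to control the terms of a degeneration formula is in the spirit of \cite{abpz}.\\

In Section \ref{mirror} we combine the two sides to prove (\ref{main}), as Theorem \ref{mirrorthm}. Section \ref{special} verifies the hypotheses for hypersurfaces in certain Fano fourfolds and works out the bicubic, which alone gives infinitely many mirror pairs with one modulus. Our method needs the degeneration of $X$, and it does not cover the case in which $Y$ is the quintic.

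\section{Variation of Hodge structure with flux}\label{bmodel}

\subsection{The Hodge decomposition}

By a Calabi-Yau threefold we mean a smooth projective threefold $Y$ with a holomorphic volume form $\Omega$ and with $h^{1,0}=h^{2,0}=0$. Let $H$ be a real closed $3$-form of type $(2,1)+(1,2)$. The complex structure of $Y$ is then an $H$-twisted generalized complex structure. It is generalized Calabi-Yau because $\Omega$ is closed under $d_H=d+H\wedge$.

We use the notation of \cite[Sections 4.1 and 5.2]{bar}. Forms are graded by $U_k=\bigoplus_{q-p=k}\wedge^{p,q}T^*Y$. The part of $d_H$ of degree $1$ is $\db+H^{1,2}\wedge$, and its cohomology is $H^k_{\db}(Y,H)$. The cohomology $H^*(Y,H)$ of $d_H$ has an increasing filtration, where $F^k$ consists of the classes represented in $U_k\oplus U_{k-2}\oplus\cdots$. The generalized $\partial\db$-lemma holds if and only if the spectral sequence from $H^*_{\db}(Y,H)$ to $H^*(Y,H)$ degenerates and each $F^k$ is complementary to $\overline{F^{-k-2}}$ in the cohomology of its parity. We index the ordinary Hodge filtration in the same way, so that $F^{-3}H^3(Y,\C)=H^{3,0}$.

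Write $h=[H]$ and let $h^\perp\subset H^3(Y,\C)$ be its orthogonal for the intersection form. This space contains $h$, and we write $h^\perp/h$ for its quotient by $\C h$.

\begin{proposition}\label{hodge}
Suppose $h\neq0$. Then $(Y,H)$ satisfies the $\partial\db$-lemma. There is a natural isomorphism $H^{odd}(Y,H)\simeq h^\perp/h$. It takes $F^k$ to the image of $h^\perp\cap F^kH^3(Y,\C)$, and the Mukai pairing to minus the intersection form. The dimensions of $H^k_{\db}(Y,H)$ for $k=-3,\dots,3$ are
\begin{equation}\label{dims}
1,\quad 0,\quad h^{2,1}-1,\quad 2h^{1,1},\quad h^{2,1}-1,\quad 0,\quad 1.
\end{equation}
\end{proposition}
\begin{proof}
Let $\varphi_1+\varphi_3+\varphi_5$ be $d_H$-closed. Then $\varphi_1=du$ with $u$ unique up to a constant, and $[\varphi_3-uH]$ is well defined in $h^\perp/h$. This defines the map. It is clearly surjective, and it is injective because $H^5(Y,\C)=0$. The statement about pairings follows by taking representatives with $\varphi_1=0$.

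The form $H$ differs from the harmonic representative of $h$ by $dB$, where $B$ is real and $\db B^{0,2}=0$. Since $h^{0,2}=0$ we can take $B$ of type $(1,1)$. Then $e^B$ preserves each $U_k$, so we may assume that $H$ is harmonic.

Filter by degree of forms. We get a spectral sequence from Dolbeault cohomology to $H^*_{\db}(Y,H)$ whose first differential is multiplication by $[H^{1,2}]\neq0$. This differential is injective on $H^{0,0}$, maps $H^{2,1}$ onto $H^{3,3}$, and vanishes elsewhere. What remains lies in degrees $2,3,4$, so there are no further differentials and we obtain (\ref{dims}). The same argument for $d_H$ gives $\dim H^*(Y,H)=2h^{1,1}+2h^{2,1}$. This is the sum of the numbers (\ref{dims}), so the spectral sequence from $H^*_{\db}(Y,H)$ to $H^*(Y,H)$ degenerates. In particular, on even forms $F^{-2}=0$ and $F^0$ is everything, so the complementarity condition holds there.

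For odd forms set $A^{-3}=H^{3,0}$, $A^{-1}=H^{2,1}\cap h^\perp$ and $A^{k}=\overline{A^{-k}}$. By the Hodge-Riemann relations, $A^{-1}$ is complementary to $h^{2,1}$ in $H^{2,1}$, where $h^{2,1}$ here means the component of $h$. Hence $h^\perp/h=\bigoplus_kA^k$. If $\alpha$ is a harmonic form in $A^{-1}$ then $H\wedge\alpha$ is a $(3,3)$-form with integral zero. It therefore equals $-\db\alpha'$ for a $(3,2)$-form $\alpha'$, and $\alpha+\alpha'$ is a $d_H$-closed section of $U_{-1}$. Using also $\Omega$ and conjugation, we see that $F^k\supseteq\bigoplus_{j\le k}A^j$. Equality holds by (\ref{dims}), and the remaining claims follow.
\end{proof}

\subsection{Holomorphic families}\label{families}

Let $\mathcal{Y}\to U$ be a holomorphic family of Calabi-Yau threefolds over a contractible base, with bijective Kodaira-Spencer maps. Fix a non-zero class $h\in H^3(\mathcal{Y},\Q)$. It has type $(2,1)+(1,2)$ on $Y_t$ exactly when $t$ lies in
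\begin{equation*}
U_h=\Big\{t\in U\ \Big|\ \int_{Y_t}\Omega_t\wedge h=0\Big\}.
\end{equation*}
At such a point the derivative of the defining equation is the pairing of $H^{2,1}$ with $h$, which is non-zero. So $U_h$ is a smooth hypersurface with tangent space $H^{2,1}\cap h^\perp$.

\begin{proposition}\label{family}
Let $S\subseteq U_h$ be a contractible Stein open subset. On $\mathcal{Y}|_S$ the class $h$ has a real representative $H$ of type $(2,1)+(1,2)$. This makes $\mathcal{Y}|_S$ a holomorphic family of generalized Calabi-Yau manifolds in the sense of \cite{bar}, with bijective generalized Kodaira-Spencer maps. The isomorphisms $H^{odd}(Y_t,H)\simeq h^\perp/h$ identify the twisted Gauss-Manin connection with the connection induced by the ordinary one.
\end{proposition}
\begin{proof}
Since $S$ is Stein, $H^3(\mathcal{Y}|_S,\mathcal{O})$ is the space of sections of the line bundle with fibers $H^{0,3}(Y_t)$. The image of $h$ in this group is therefore zero. Given a real representative $H_0$, write $H_0^{0,3}=\db b$ and put $H=H_0-d(b+\overline{b})$. The complex structure of $\mathcal{Y}|_S$ is now an $H$-twisted generalized complex structure. It defines a holomorphic family because the projection to $S$ is holomorphic.

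Flat sections of the twisted Gauss-Manin connection are restrictions of $d_H$-closed forms on the total space. The total space has $b_1=0$, so the map $\varphi\mapsto[\varphi_3-uH]$ is defined there too. It commutes with restriction, which identifies the connections. Finally, by \cite[Section 4.2]{bar} the generalized Kodaira-Spencer map, followed by the isomorphism given by acting on $\Omega$, is the derivative $T_tS\to F^{-1}/F^{-3}$ of $[\Omega]$. Both sides are $H^{2,1}\cap h^\perp$.
\end{proof}

We give $H^{odd}(Y_t,H)$ the rational structure of $h^\perp/h$. Note that the resulting variation of Hodge structure depends only on the line $\Q h$.

\section{Twisted symplectic sums}\label{sums}

\subsection{K3 degenerations}\label{degen}

Let $Z_1,Z_2$ be smooth projective threefolds which contain the same K3 surface $V$ as an anticanonical divisor, with normal bundles $\nu_1,\nu_2$. We use the same symbols for their Chern classes. Assume that $\nu_1\otimes\nu_2$ is either trivial, or big and base point free. Let $s$ be a section of it with smooth zero divisor $C$, which is then empty or connected. Consider the conic bundle
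\begin{equation*}
p:W=\{xy=sz^2\}\subset\PP(\nu_1\oplus\nu_2\oplus\mathcal{O})\longrightarrow V.
\end{equation*}
It has disjoint sections $V_1=\{y=z=0\}$ and $V_2=\{x=z=0\}$. The normal bundle of $V_i$ is $\nu_i^{-1}$, and $V_1+V_2$ is anticanonical and relatively ample. The threefold $W$ is the blow-up of a $\PP^1$-bundle along a copy of $C$. Thus $H_2(W,\Z)$ is torsion free, and $H^2(W,\Q)$ is spanned by $V_1$, $V_2$ and $p^*H^2(V,\Q)$. Let $Z=Z_1\cup W\cup Z_2$ be obtained by identifying $V_i$ with $V\subset Z_i$.

Put $\Lambda=H^2(V,\Z)=H_2(V,\Z)$. Let $N\subset\Lambda$ be the smallest primitive sublattice containing the images of both $H^2(Z_i,\Z)$, and let $T=N^\perp$.

\begin{definition}\label{k3deg}
A {\em K3 degeneration} of a simply connected Calabi-Yau threefold $X$ is a projective semistable degeneration of $X$, or of a deformation of $X$, with central fiber $Z$ as above, such that $T$ contains a non-zero isotropic vector. A {\em polarization} is a pair of K\"ahler classes $a_i\in H^2(Z_i,\R)$ with the same restriction $a$ to $V$. We also write $a$ for the class on $X$ induced by $(a_1,p^*a,a_2)$.
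\end{definition}

Since $X$ is simply connected, so are the $Z_i$. The sequence $0\to K_{Z_i}\to\mathcal{O}\to\mathcal{O}_V\to0$ and Serre duality then give $h^{2,0}(Z_i)=0$. So $N$ consists of algebraic classes, and $T$ has signature $(2,20-{\rm rank}\,N)$. By Meyer's theorem the condition on $T$ is automatic if ${\rm rank}\,N\le17$. Under this rank condition any projective Tyurin degeneration, with central fiber $Z_1\cup_VZ_2$, gives a K3 degeneration with $C$ empty after a double base change and a blow-up.

The collapsing map $X\to Z$ contracts two circle bundles over $V$. Up to homotopy $Z$ is $X$ with the two disc bundles attached. Since $H_1(V)=0$ we obtain an exact sequence
\begin{equation}\label{exact}
0\to H_2(X,\Z)\to H_2(Z,\Z)\to\Z^2.
\end{equation}
A class in $H_2(Z,\Z)$ is represented by a triple $(A_1,A_W,A_2)$ of classes on the components, and its image in $\Z^2$ is $(A_i\cdot V-A_W\cdot V_i)_{i=1,2}$. Let $j_i:\Lambda\to H_2(Z_i,\Z)$ be induced by inclusion. If $\lambda_1,\lambda_2\in N$ satisfy $\lambda_i\cdot\nu_i=0$, then by (\ref{exact})
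\begin{equation*}
\beta=j_1\lambda_1-j_2\lambda_2
\end{equation*}
lies in $H_2(X,\Z)$. We call such a class a {\em neck class}.

For the rest of Section \ref{sums} we fix a K3 degeneration, a polarization $a$, and a neck class $\beta$ of infinite order with $a\cdot\beta=0$. We set $c=a\cdot\lambda_1=a\cdot\lambda_2$. We also fix a non-zero $f\in T$ with $f^2=0$. The classes $j_if$ are torsion, so after passing to a multiple we may assume that they vanish. The {\em Eichler transvections}
\begin{equation*}
E(f,\lambda)x=x+(x\cdot f)\lambda-(x\cdot\lambda)f-\tfrac12\lambda^2(x\cdot f)f,\qquad\lambda\in N,
\end{equation*}
are isometries of $\Lambda$ in the identity component of $O(\Lambda_\R)$. Put $E_i=E(f,\lambda_i)$. Then
\begin{equation}\label{eich}
E_i^{-1}y=y+(y\cdot\lambda_i)f\quad(y\in N_\R),\qquad j_iE_ix=j_ix+(x\cdot f)j_i\lambda_i\quad(x\in\Lambda).
\end{equation}
In particular $E_i$ fixes $\nu_i$.

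Let $G$ be the identity component of $O(T_\R)$, acting trivially on $N_\R$. Choose an isotropic $f^*\in T_\R$ with $f\cdot f^*=1$. For $r>0$ let $u_r\in G$ multiply $f$ by $r$, multiply $f^*$ by $r^{-1}$, and fix their orthogonal complement. Then
\begin{equation}\label{contract}
u_rE_iu_r^{-1}=E(rf,\lambda_i)\longrightarrow1\quad\text{as } r\to0.
\end{equation}

\subsection{Deformations of the K3 surface}\label{k3}

We use the Torelli theorem and surjectivity of the period map in the following form \cite[Chapters 7 and 8]{huy}. Marked K3 surfaces with a K\"ahler class are parametrized bijectively by pairs consisting of a period and a real class of positive square orthogonal to it, such that no class in $\Lambda$ of square $-2$ is orthogonal to both. There are two connected components, distinguished by the orientation given to positive $3$-planes.

\begin{proposition}\label{symp}
Let $V',V''$ be K3 surfaces with forms $\omega',\omega''$, each the sum of a K\"ahler form and the real part of a holomorphic $2$-form. Let $E:H^2(V',\Z)\to H^2(V'',\Z)$ be an isometry which preserves the orientation of positive $3$-planes and sends $[\omega']$ to $[\omega'']$. Then $E=\phi_*$ for a symplectomorphism $\phi$.
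\end{proposition}
\begin{proof}
Forms of this kind tame the complex structure, so by Moser's theorem we may assume that the K\"ahler forms are Ricci-flat. After hyperk\"ahler rotation $\omega'$ and $\omega''$ are themselves K\"ahler. Choose markings in which $E=1$ and both classes equal $w$. The marked K3 surfaces with the given orientation on which $w$ is K\"ahler form a connected family. Indeed they are parametrized by the positive planes in $w^\perp$, outside a locally finite union of submanifolds of codimension $2$. Join the two surfaces by a path and apply Moser's theorem to the Ricci-flat forms in the class $w$.
\end{proof}

Let $\mathcal{D}$ be the component of the period domain of $T$ containing the period of $V$. Let $\mathcal{D}^\circ\subset\mathcal{D}$ be the set of periods with Picard lattice exactly $N$. Its complement is a countable union of divisors. So $\mathcal{D}^\circ$ is dense, and any two points of $\mathcal{D}$ are joined by a smooth path with interior in $\mathcal{D}^\circ$. For $\sigma\in\mathcal{D}^\circ$ let $V_\sigma$ be the marked K3 surface with period $\sigma$ on which $a$ is K\"ahler.

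\begin{proposition}\label{paths}
The triple $(W,V_1,V_2)$ deforms through conic bundles $W_\sigma\to V_\sigma$ along any smooth path which starts at the period of $V$ and otherwise lies in $\mathcal{D}^\circ$.
\end{proposition}
\begin{proof}
The line bundles $\nu_i$ deform with $V$, so we only need to deform $s$. This is clear if $\nu=\nu_1+\nu_2$ is zero, so suppose it is big. An effective $(-2)$-class on $V_\sigma$ lies in $N$ and is positive on $a$, hence is effective on $V$. Thus $\nu$ is nef and big on $V_\sigma$, and $h^0(\nu)$ is constant along the path.

If $|\nu|$ had a base point on $V_\sigma$, then by \cite{sd} there would be $e\in N$ with $e^2=0$ and $e\cdot\nu=1$. On $V$ we would have $h^0(e)\ge2$ and $h^0(e-\nu)=0$. This would give a pencil of degree $1$ on $C$, which is impossible as $C$ has genus at least $2$. So the sections with smooth zero divisor form a non-empty Zariski open set at each point of the path, and we can choose them smoothly.
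\end{proof}

\subsection{The twisted sum}

We wish to reglue $W$ to $Z_i$ by $E_i$. By (\ref{eich}) this requires a symplectic form on $W$ whose class has a component along $f$. We find one by moving $\sigma$ towards the cusp defined by $f$.

\begin{proposition}\label{forms}
There exist $\sigma\in\mathcal{D}^\circ$, K\"ahler forms on the $Z_i$, a symplectic form on $W_\sigma$ taming its complex structure, and symplectomorphisms $\phi_i$ from $V_i\subset W_\sigma$ to $V\subset Z_i$ with $(\phi_i)_*=E_i$.
\end{proposition}
\begin{proof}
Normalize periods so that their real and imaginary parts are orthonormal. On $V_\sigma$ write $f=f'+f''$, where $f'$ has type $(1,1)$ and $f''$ has type $(2,0)+(0,2)$. Then $f'$ is orthogonal to $N$, and
\begin{equation*}
(a+cf')^2=a^2-c^2|f\cdot\sigma|^2.
\end{equation*}
Since $f\cdot u_r\sigma=r^{-1}f\cdot\sigma$ and $\mathcal{D}^\circ$ is dense, we can choose $\sigma\in\mathcal{D}^\circ$ making this positive. The class $a+cf'$ then lies in the positive cone and agrees with $a$ on every curve, so it is K\"ahler.

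For small $\delta>0$ the classes $a_i-\delta V$ are K\"ahler on $Z_i$, and $p^*(a+cf')+\delta(V_1+V_2)$ is K\"ahler on $W_\sigma$. Choose K\"ahler forms in these classes. To the form on $W_\sigma$ add the real part of the holomorphic $2$-form whose real part represents $c\,p^*f''$. The sum is closed and taming. Its class on $V_i$ is $a-\delta\nu_i+cf$, which equals $E_i^{-1}(a-\delta\nu_i)$ by (\ref{eich}). Now apply Proposition \ref{symp}.
\end{proof}

Since $E_i$ fixes $\nu_i$, the map $\phi_i$ identifies two symplectic hypersurfaces with opposite normal Euler classes. We may therefore form the symplectic sum \cite{gom}
\begin{equation*}
X_\beta=Z_1\,\#_{\phi_1}\,W_\sigma\,\#_{\phi_2}\,Z_2.
\end{equation*}
The notation suppresses the choices made. The untwisted sum $Z_1\#W\#Z_2$ is deformation equivalent to $X$.

\begin{proposition}\label{top}
The manifold $X_\beta$ is simply connected, has $c_1=0$, and has the same Euler characteristic as $X$. There is a surjection with finite kernel
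\begin{equation*}
\pi:H_2(X_\beta,\Z)\to H_2(X,\Z)/\Z\beta.
\end{equation*}
The dual isomorphism from $\beta^\perp\subset H^2(X,\R)$ to $H^2(X_\beta,\R)$ preserves the cubic forms and sends $a$ to the symplectic class.
\end{proposition}
\begin{proof}
The fundamental group of a circle bundle over $V$ is generated by the fiber. By van Kampen's theorem the fundamental group of the sum is thus independent of the $\phi_i$. So is the Euler characteristic.

Let $Z_\beta$ be the union of the three pieces glued by the $\phi_i$. The sequence (\ref{exact}) holds for $X_\beta$ and $Z_\beta$. The value of $c_1(X_\beta)$ on a class represented by $(A_1,A_W,A_2)$ is
\begin{equation*}
(c_1(W)-V_1-V_2)\cdot A_W+\sum_i(c_1(Z_i)-V)\cdot A_i=0.
\end{equation*}
As $X_\beta$ is simply connected, $c_1(X_\beta)=0$.

Let $\mathcal{A}=H_2(Z_1,\Z)\oplus H_2(W,\Z)\oplus H_2(Z_2,\Z)$, and let $k_i:\Lambda\to H_2(W,\Z)$ be induced by the section $V_i$. By Mayer-Vietoris, $H_2(Z,\Z)$ is the quotient of $\mathcal{A}$ by the elements $R_i(x)=j_ix-k_ix$ for $x\in\Lambda$. Similarly $H_2(Z_\beta,\Z)$ is the quotient by the elements
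\begin{equation*}
R_i'(x)=j_iE_ix-k_ix=R_i(x)+(x\cdot f)j_i\lambda_i.
\end{equation*}
Define an automorphism $\Theta$ of $\mathcal{A}$ by
\begin{equation}\label{theta}
\Theta(A_1,A_W,A_2)=\big(A_1+(p_*A_W\cdot f)j_1\lambda_1,\ A_W,\ A_2\big).
\end{equation}
It fixes $\beta$, preserves the map to $\Z^2$, and satisfies
\begin{equation*}
\Theta R_1'(x)=R_1(x),\qquad\Theta R_2'(x)=R_2(x)-(x\cdot f)\beta.
\end{equation*}
So it induces an isomorphism $H_2(X_\beta,\Z)/\Z\beta\to H_2(X,\Z)/\Z\beta$, which defines $\pi$. Choose $x\in T$ with $j_1x=j_2x=0$ and $x\cdot f\neq0$. Pairing with the generators of $H^2(W,\Q)$ shows that $k_1x=k_2x$. Hence $R_1'(x)-R_2'(x)=(x\cdot f)\beta$. Thus $\beta$ is torsion in $H_2(X_\beta,\Z)$, and $\pi$ has finite kernel.

A class in $\beta^\perp$ lifts to a class $(D_1,D_W,D_2)$ on $Z$, and its cube is $D_1^3+D_W^3+D_2^3$. The corresponding class on $Z_\beta$ is $(D_1,\,D_W+(D_1\cdot j_1\lambda_1)p^*f,\,D_2)$. Since $D_W|_{V_1}\in N_\R$, the class $D_W$ lies in the span of $p^*N$, $V_1$ and $V_2$. It follows that $p_*(D_W^2)\in N_\R$, and so $D_W^2\cdot p^*f=0$. Also $f^2=0$, so the cube is unchanged.

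Finally, $a$ has the lift $(a_1-\delta V,\,p^*a+\delta(V_1+V_2),\,a_2-\delta V)$, because the terms in $\delta$ vanish on $H_2(X,\Z)$. The corresponding class on $Z_\beta$ is that of the forms in Proposition \ref{forms}.
\end{proof}

In particular $b_2(X_\beta)=b_2(X)-1$ and $b_3(X_\beta)=b_3(X)-2$.

\subsection{Gromov-Witten invariants}\label{gwsec}

A compact symplectic $6$-manifold $M$ with $c_1=0$ has a Gromov-Witten invariant $\GW_{g,A}(M)\in\Q$ for each genus $g$ and each non-zero $A\in H_2(M,\Z)$. We recall the symplectic sum formula of Li-Ruan \cite{lr} and Ionel-Parker \cite{ip}. We use it as formulated in \cite[Theorem 1.1]{tz}, where the reader will also find a critical review of the original proofs.

Fix a homology class, an Euler characteristic for the possibly disconnected domain, and a list of $\ell_i$ contact orders along the $i$-th divisor. The relative invariants without insertions are then classes
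\begin{equation*}
\alpha_i\in H_*(V^{\ell_i},\Q)\ \text{ for }(Z_i,V),\qquad\alpha_W\in H_*(V_1^{\ell_1}\times V_2^{\ell_2},\Q)\ \text{ for }(W,V_1\cup V_2).
\end{equation*}
They are invariant under symplectic deformation of the pairs. The formula expresses each disconnected invariant of the sum, in a class $A$, as a finite linear combination of the intersection numbers
\begin{equation}\label{terms}
I(E_1,E_2)=(\alpha_1\times\alpha_2)\cdot(E_1^{\otimes\ell_1}\otimes E_2^{\otimes\ell_2})\,\alpha_W.
\end{equation}
Here isometries of $\Lambda$ act trivially on $H_0(V)$ and $H_4(V)$. The combination runs over the triples $(A_1,A_W,A_2)$ representing $A$ and over the compatible discrete data, with coefficients depending only on the contact orders. There is no ambiguity from rim tori, by (\ref{exact}).

\begin{proposition}\label{mono}
The classes $\alpha_1$, $\alpha_2$ and $\alpha_W$ are fixed by the diagonal action of $G$. If $\alpha_W\neq0$ then $p_*A_W\in N$.
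\end{proposition}
\begin{proof}
By the Borel density theorem \cite{bor1}, the Zariski closure of an arithmetic subgroup of $O(2,k)$, $k\ge1$, contains the identity component. So it suffices to produce arithmetic monodromy groups.

We begin with $W$. If $\alpha_W\neq0$ then $A_W$ is zero or effective on $W_\sigma$ for $\sigma\in\mathcal{D}^\circ$, so $p_*A_W\in N$. Let $\gamma$ be an isometry of $\Lambda$ which is the identity on $N$ and preserves $\mathcal{D}$. Such isometries form an arithmetic subgroup of $O(T_\R)$. By Proposition \ref{paths} we can deform $W_\sigma$ to $W_{\gamma\sigma}$, and by the Torelli theorem $\gamma$ is induced by an isomorphism $V_\sigma\simeq V_{\gamma\sigma}$. The sections with smooth zero divisor form a connected set, so the deformation closes up to a loop. Its monodromy is $\gamma^{\pm1}$ on both $V_1$ and $V_2$. It fixes $A_W$, which is determined by $p_*A_W$ and the numbers $A_W\cdot V_i$. Therefore it fixes $\alpha_W$.

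Next consider $Z_i$, where we adapt an argument of Beauville \cite{bea}. Let $T_i\supseteq T$ be the orthogonal complement of the image of $H^2(Z_i,\Z)$. Since $H^1(Z_i,\mathcal{O})=0$ and $V$ is a smooth anticanonical divisor, the deformations of $(Z_i,V)$ are unobstructed \cite[Theorem 2.2]{sano}. The logarithmic tangent sheaf is isomorphic to $\Omega^2_{Z_i}(\log V)$. Under this isomorphism the map to first order deformations of $V$ is the residue map in the exact sequence
\begin{equation*}
H^1(\Omega^2_{Z_i}(\log V))\to H^1(\Omega^1_V)\to H^2(\Omega^2_{Z_i}).
\end{equation*}
The second arrow is the Gysin map, whose kernel is the $(1,1)$-part of $T_i\otimes\C$. So the period map from the deformation space of $(Z_i,V)$ to the period domain $\mathcal{D}_i$ of $T_i$ is a submersion.

As $H^2(Z_i,\mathcal{O})=0$, all these deformations occur in a flag Hilbert scheme. We thus obtain an algebraic family containing $(Z_i,V)$, over a smooth connected quasi-projective base $B$, whose period map is submersive at some point. The monodromy on $H_2(Z_i,\Z)$ is finite, because $h^{2,0}(Z_i)=0$ and a polarization is preserved. After a finite \'etale cover we may assume that it is trivial, and that the monodromy on $T_i$ lies in a torsion free arithmetic group $\Gamma$. The period map $B\to\Gamma\backslash\mathcal{D}_i$ is algebraic \cite{bor2} and dominant. Hence the image of $\pi_1(B)$ has finite index in $\Gamma$. This image fixes $\alpha_i$, so the identity component of $O(T_i\otimes\R)$ does too, and that group contains $G$.
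\end{proof}

\begin{theorem}\label{gw}
For every $g\ge0$ and every $\overline{A}\in H_2(X,\Z)/\Z\beta$ with $a\cdot\overline{A}>0$,
\begin{equation*}
\sum_{\pi(A)=\overline{A}}\GW_{g,A}(X_\beta)=\sum_{A\in\overline{A}}\GW_{g,A}(X).
\end{equation*}
\end{theorem}
\begin{proof}
Both sums are finite by Gromov compactness, since all their terms have the same area. Taming forms make up a convex set. So by Proposition \ref{paths} the pieces of $X_\beta$ are deformation equivalent to those of $X$, and have the same relative invariants. The intersection form is $G$-invariant, so Proposition \ref{mono} gives
\begin{equation*}
I(E_1,E_2)=I(u_rE_1u_r^{-1},\,u_rE_2u_r^{-1})
\end{equation*}
for every term (\ref{terms}) and every $r>0$. Letting $r\to0$ and using (\ref{contract}), we find $I(E_1,E_2)=I(1,1)$. Thus the sum formulas for $X_\beta$ and $X$ agree term by term.

For a non-zero term we have $p_*A_W\cdot f=0$, so its triple is fixed by (\ref{theta}). Hence $\pi$ sends the class which it represents in $X_\beta$ to the class which it represents in $X$, modulo $\beta$. The generating series of disconnected invariants therefore agree after pushing forward to $H_2(X,\Z)/\Z\beta$. Taking logarithms gives the result.
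\end{proof}

\section{Mirror symmetry}\label{mirror}

\subsection{Quantum cohomology and mirror pairs}

Let $(M,\omega)$ be a compact simply connected symplectic $6$-manifold with $c_1=0$. It is generalized Calabi-Yau with pure spinor $e^{i\omega}$, and $H^k_{\db}(M)\simeq H^{k+3}(M,\C)$ \cite[Section 5.1]{bar}. We identify $H^4(M,\Q)$ with $H_2(M,\Q)$ and write $\pt$ for the class of a point. Fix a character $\chi:H_2(M,\Z)\to\C^*$ of finite order, which plays the role of a flat $B$-field. The quantum product at $t\in H^2(M,\C)$ is
\begin{equation}\label{qp}
D*D'=D\cup D'+\sum_{A\neq0}\GW_{0,A}(M)\,(D\cdot A)(D'\cdot A)\,\chi(A)\,e^{2\pi i\,t\cdot A}A
\end{equation}
for $D,D'\in H^2(M,\C)$, and is the cup product in all other degrees.

A {\em large volume domain} is a set $U=H^2(M,\R)+i(a_0+\mathcal{K})$, where $\mathcal{K}$ is an open convex cone containing $[\omega]$, with the following property. After terms with the same exponent are collected, the series (\ref{qp}) converges absolutely on $U$ and its exponents are positive on $\mathcal{K}$. Over $U$ we equip the trivial bundle with fiber $H^{ev}(M,\C)$ with the flat connection, filtration and pairing
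\begin{equation*}
\nabla_D=\partial_D+D*,\qquad F^{2k-3}=\bigoplus_{j\le k}H^{2j}(M,\C),\qquad Q(x,y)=\sum_k(-1)^k\int_Mx_{6-2k}\cup y_{2k}.
\end{equation*}
The quantum corrections decay exponentially as ${\rm Im}\,t$ goes to infinity along a ray with direction in $\mathcal{K}$. So for a flat section $w$ the class $e^t\cup w(t)$ has a limit $v(w)$. The map $v$ identifies the flat sections with $H^{ev}(M,\C)$ and preserves $Q$. Following Iritani \cite{iri}, we call $w$ rational if
\begin{equation}\label{gamma}
v(w)\in\Big(1-\frac{\zeta(3)}{(2\pi i)^3}\,c_3(M)\Big)\cup H^{ev}(M,\Q).
\end{equation}
These data form the {\em A-model variation of Hodge structure}.

\begin{definition}\label{mirrordef}
Consider a family $(Y_t,H)$ of Calabi-Yau threefolds over a large volume domain of $(M,\chi)$, either with $H=0$ or as in Proposition \ref{family}. It is {\em mirror} to $(M,\chi)$ if:
\begin{itemize}
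\item there is an isomorphism of flat bundles $H^{odd}(Y_t,H)\simeq H^{ev}(M,\C)$ which preserves the filtrations, the rational structures and, up to a non-zero constant, the pairings,
\item $\dim H^k_{\db}(Y_t,H)=b_{k+3}(M)$ for all $k$.
\end{itemize}
\end{definition}

For $H=0$ and $\chi=1$ this is the usual Hodge-theoretic mirror symmetry, and we speak of a {\em classical mirror family}. Its Kodaira-Spencer maps are bijective because $\nabla_D1=D$. In general the definition implies the statement about rings suggested in \cite{bar}.

\begin{proposition}\label{rings}
Let $(Y_t,H)$ be mirror to $(M,\chi)$, and let $L_t$ be the Lie algebroid of the generalized complex structure on $Y_t$. Then $H^*(L_t)$ is isomorphic, as a graded ring, to the quantum cohomology of $M$ at $t$.
\end{proposition}
\begin{proof}
Acting on $\Omega$ identifies $H^k(L_t)$ with $H^{k-3}_{\db}(Y_t,H)$ \cite[Section 5.3]{bar}. In even degrees this is the associated graded space of the filtration on $H^{odd}(Y_t,H)$. The mirror isomorphism identifies it with $H^{ev}(M,\C)$, and we scale $\Omega$ to correspond to $1$. By \cite[Section 4.2]{bar}, the map induced on it by $\nabla_D$ is multiplication by the Kodaira-Spencer class of $D$. On the other side this map is $D*$. So products with $H^2$ correspond. The only other non-trivial product is $H^3\times H^3\to H^6$. On each side it is a non-degenerate skew form, by non-degeneracy of the Mukai and Poincar\'e pairings, and the dimensions agree.
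\end{proof}

\subsection{The mirror theorem}\label{mt}

Let $X$ be a simply connected Calabi-Yau threefold with a classical mirror family $\mathcal{Y}\to U$, where $U$ has cone $\mathcal{K}$. For $\beta\in H_2(X,\Q)$ and $m\in\Q$ the section
\begin{equation}\label{flux}
h(t)=\beta+(m-t\cdot\beta)\,\pt
\end{equation}
is flat, and it is rational because $v(h)=\beta+m\,\pt$. It therefore defines a class $h\in H^3(\mathcal{Y},\Q)$. Since $F^{-3}$ is spanned by $1$, the locus of Section \ref{families} is
\begin{equation*}
U_h=\{t\in U\ |\ t\cdot\beta=m\}.
\end{equation*}

These are all the fluxes compatible with the large complex structure limit, in the following sense. Let $a\in\mathcal{K}$ be an integral ample class. The translation $t\mapsto t+a$ is the monodromy of a maximally unipotent degeneration over a punctured disc, and a flux is defined on such a degeneration only if it is invariant. The monodromy acts on $v(h)$ by $e^{\pm a}$, so $h$ is invariant if and only if $a\cup v(h)=0$. By the hard Lefschetz theorem, a rational class satisfies this exactly when it has the form (\ref{flux}) with $a\cdot\beta=0$. If moreover $h\neq0$, then $U_h$ is non-empty exactly when $\beta\neq0$.

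\begin{theorem}\label{mirrorthm}
Suppose that $X$ has a classical mirror family $\mathcal{Y}\to U$ and a K3 degeneration with polarization $a\in\mathcal{K}$. Let $\beta\neq0$ be a rational multiple of a neck class with $a\cdot\beta=0$, let $m\in\Q$, and let $h$ be the flux (\ref{flux}). Then, after moving $U$ towards the large volume limit, the family of generalized Calabi-Yau manifolds $(Y_t,H)$ over $U_h$ is mirror to $(M,\chi)$, for a compact simply connected symplectic manifold $M$ with $c_1=0$ and a character $\chi$. If $m=0$ one can take $\chi=1$.
\end{theorem}
\begin{proof}
Rescaling $h$ changes neither $U_h$, nor the variation of Hodge structure, nor the numbers (\ref{dims}). So we may assume that $\beta$ is a neck class and that $m\in\Z$. We take $M=X_\beta$.

We may replace $a_0$ by a large multiple of $a$. Choose $t_0\in H^2(X,\Q)$ with $t_0\cdot\beta=m$, taking $t_0=0$ if $m=0$. Then $U_h$ consists of the points $t=t_0+\tau$ with
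\begin{equation*}
\tau\in\beta^\perp+i\big(a_0+(\mathcal{K}\cap\beta^\perp)\big).
\end{equation*}
This set is convex, hence contractible and Stein, so Proposition \ref{family} applies. By Proposition \ref{top} we can regard $\tau$ as a point of $H^2(X_\beta,\C)$, and the cone $\mathcal{K}\cap\beta^\perp$ contains the symplectic class. Since $m\in\Z$, the formula $\chi(A)=e^{2\pi i\,t_0\cdot\pi(A)}$ defines a character of $H_2(X_\beta,\Z)$.

By Propositions \ref{hodge} and \ref{family}, the variation of Hodge structure on $H^{odd}(Y_t,H)$ is $h^\perp/h$. By classical mirror symmetry we may compute this in the A-model of $X$. On $U_h$ the section (\ref{flux}) is the constant $\beta$, so with complex coefficients
\begin{equation}\label{red}
h^\perp/h=H^0(X)\oplus\beta^\perp\oplus\big(H^4(X)/\beta\big)\oplus H^6(X).
\end{equation}
By Proposition \ref{top} this is $H^{ev}(X_\beta,\C)$, with its cup product, filtration and pairing.

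The induced connection is $\partial_D+D*$ for $D\in\beta^\perp$, where $*$ is the quantum product of $X$ at $t_0+\tau$, taken modulo $\beta$. For $D,D'\in\beta^\perp$, the factor multiplying $\GW_{0,A}(X)$ in (\ref{qp}) depends, modulo $\beta$, only on the class of $A$ in $H_2(X,\Z)/\Z\beta$. Collect terms and apply Theorem \ref{gw}. The result is the series (\ref{qp}) for $(X_\beta,\chi)$ at $\tau$. So this series converges as required, and (\ref{red}) is an isomorphism of flat bundles.

Let $w$ be a flat section of $h^\perp$. The limit of $e^\tau\cup w$ is $e^{-t_0}\cup v(w)$. Since $t_0$ is rational and $X_\beta$ has the same Euler characteristic as $X$, the rational structures (\ref{gamma}) correspond.

Finally, classical mirror symmetry gives $h^{2,1}(Y)=b_2(X)$ and $2h^{1,1}(Y)+2=b_3(X)$. So the numbers (\ref{dims}) are the Betti numbers of $X_\beta$.
\end{proof}

\section{Special cases}\label{special}

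\subsection{Hypersurfaces in Fano fourfolds}

We now give a class of examples in which the condition on neck classes is no restriction.

\begin{definition}
An {\em admissible splitting} on a smooth Fano fourfold $P$ is a decomposition $-K_P=\mathcal{L}_1+\mathcal{L}_2$ into non-proportional base point free classes, such that $\mathcal{L}_2$ is ample and $H^2(P,\Q)$ restricts injectively to a general member of $|\mathcal{L}_1|$.
\end{definition}

By the Lefschetz theorem the last condition holds whenever $\mathcal{L}_1$ is ample. Each fourfold which is a product of two or more projective spaces has an admissible splitting:
\begin{align*}
\PP^2\times\PP^2&:\ (1,2)+(2,1),&\PP^1\times\PP^1\times\PP^2&:\ (1,1,1)+(1,1,2),\\
\PP^1\times\PP^3&:\ (1,1)+(1,3),&(\PP^1)^4&:\ (1,1,1,0)+(1,1,1,2).
\end{align*}
In the last case a general member of $|\mathcal{L}_1|$ is the product of $\PP^1$ with a del Pezzo surface of degree $6$, on which the four hyperplane classes remain independent.

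\begin{proposition}\label{fano}
Let $X$ be a smooth anticanonical hypersurface in a Fano fourfold $P$ with an admissible splitting. Then $X$ has a K3 degeneration such that every K\"ahler class of $P$ gives a polarization, and every class in $H_2(X,\Q)$ is a rational multiple of a neck class.
\end{proposition}
\begin{proof}
By the Lefschetz theorem $X$ is simply connected and $H_2(X,\Z)=H_2(P,\Z)$. Take general sections $s_1,s_2,s$ of $\mathcal{L}_1,\mathcal{L}_2,-K_P$. Put $Z_1=\{s_2=0\}$, $Z_2=\{s_1=0\}$ and $V=Z_1\cap Z_2$. The threefold $Z_2$ is connected, since otherwise $|\mathcal{L}_1|$ would be composed with a pencil and $\mathcal{L}_1$ would restrict to zero on it. It is Fano with anticanonical divisor $V$. So $V$ is a K3 surface, and $H^2(P,\Q)\to H^2(Z_2,\Q)\to H^2(V,\Q)$ is injective. Since $Z_1$ is ample, $H^2(Z_1,\Z)=H^2(P,\Z)$. Hence ${\rm rank}\,N=b_2(Z_2)$, which is at most $10$ by \cite{mm}.

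Blow up the family $\{s_1s_2=u^2s\}\subset P\times\C$ along $V\times\{0\}$. Near $V$ the three charts are $xy=s$, $y=z^2s$ and $x=z^2s$, on which the parameter is $u$, $s_1z$ and $s_2z$ respectively. So over a small disc the family is semistable, with central fiber $Z_1\cup W\cup Z_2$ and $\nu_i=\mathcal{L}_i|_V$. A K\"ahler class of $P$ restricts to a polarization.

The lattice $N$ is non-degenerate and $H^2(P,\Q)$ injects into $N_\Q$, so the pushforward $N_\Q\to H_2(P,\Q)$ is surjective. The classes $\nu_1,\nu_2$ are not proportional, so $N_\Q$ is the sum of their orthogonal hyperplanes. Thus every element of $N_\Q$ has a non-zero multiple of the form $\lambda_1-\lambda_2$, with $\lambda_i\in N$ and $\lambda_i\cdot\nu_i=0$.
\end{proof}

Suppose now that $P$ is toric. Batyrev \cite{bat} constructs a family of smooth Calabi-Yau threefolds $Y$ with $h^{1,1}(Y)=h^{2,1}(X)$ and $h^{2,1}(Y)=h^{1,1}(X)$. Building on \cite{giv}, Iritani \cite[Theorem 6.9]{iri} identifies the ambient part of the A-model of $X$ with the residual part of $H^3(Y)$, including the pairings and rational structures. Here all of $H^{ev}(X,\Q)$ is ambient, so by counting dimensions the residual part is all of $H^3(Y)$. The family is smooth and its hypergeometric periods converge over a translate of the whole K\"ahler cone of $P$ \cite{gkz,ck}. It is therefore a classical mirror family with this cone as $\mathcal{K}$.

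\begin{theorem}\label{toric}
Let $P$ be a smooth toric Fano fourfold with an admissible splitting, and let $\mathcal{Y}\to U$ be the Batyrev mirror family of its anticanonical hypersurface. Let $h\in H^3(\mathcal{Y},\Q)$ be any non-zero class which is invariant under the monodromy defined by some ample class of $P$, and for which $U_h$ is non-empty. Then near the large complex structure limit the generalized Calabi-Yau manifolds $(Y_t,H)$, $t\in U_h$, are mirror to a compact simply connected symplectic $6$-manifold with $c_1=0$, equipped with a character of finite order.
\end{theorem}
\begin{proof}
As explained in Section \ref{mt}, $h$ has the form (\ref{flux}) with $\beta\neq0$ and $a\cdot\beta=0$ for the given ample class $a$. Apply Proposition \ref{fano} and Theorem \ref{mirrorthm}.
\end{proof}

\begin{remark}
By the Hodge index theorem the form $a\cdot D\cdot D'$ has signature $(1,b_2-1)$ on $H^2(X,\R)$. It is thus non-degenerate on $\beta^\perp$, which contains $a$. So $X_\beta$ has the strong Lefschetz property, and both members of the mirror pair are generalized Calabi-Yau manifolds satisfying the $\partial\db$-lemma.
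\end{remark}

\subsection{The bicubic}

Let $X\subset\PP^2\times\PP^2$ have bidegree $(3,3)$, so that its mirror $Y$ has $h^{1,1}=83$ and $h^{2,1}=2$. Let $k,l$ be coprime positive integers, and let $\beta$ be a neck class which is a non-zero multiple of $(l,-k)\in H_2(X,\Z)=\Z^2$. Then $X_\beta$ has $b_2=1$ and $b_3=166$. The positive generator $D$ of $H^2(X_\beta,\Z)$ corresponds to the class $(k,l)$ on $X$, so $D^3=9kl(k+l)$. In particular we obtain infinitely many homotopy types.

Let $n_{d_1,d_2}$ be the genus zero instanton numbers of $X$ and put $q=e^{2\pi i\tau}$. By Theorem \ref{gw} the Yukawa coupling of $X_\beta$ at $\tau D$ is
\begin{equation*}
\int_{X_\beta}D*D*D=9kl(k+l)+\sum_{(d_1,d_2)\neq0}n_{d_1,d_2}\,\frac{(kd_1+ld_2)^3\,q^{kd_1+ld_2}}{1-q^{kd_1+ld_2}}.
\end{equation*}
By Theorem \ref{mirrorthm} this is also the normalized Yukawa coupling of the one-parameter family of generalized Calabi-Yau structures on $Y$ with flux given by $\beta$ and $m=0$. For example, $n_{1,0}=n_{0,1}=n_{2,0}=189$, $n_{3,0}=162$ and $n_{1,1}=8262$ \cite{hkty}. So for $(k,l)=(1,2)$ the mirror has degree $54$, and its first three instanton numbers are $189$, $378$ and $8424$.

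\end{document}
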